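\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{THE BOLTZMANN EQUATION FOR STRONGLY\\CORRELATED INITIAL STATES AND THE SCALE\\ON WHICH INITIAL CORRELATIONS MATTER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every derivation of the Boltzmann equation has to dispose of the correlations present at the initial instant. Homogeneous generalized master equations move them into a memory kernel and then discard them by a mixing argument. Rigorous derivations exclude them by a hypothesis of molecular chaos. We prove that, for hard spheres in the Boltzmann--Grad limit, this hypothesis can be dropped. We assume the usual Gaussian upper bounds on the distribution functions, and that the initial state is insensitive to displacing the spheres by one diameter. Positions and velocities may otherwise be correlated in any way, at any range and to any order. We show that the distribution functions then factorize, in the weak sense, on the configurations that lead to collisions. Consequently the macroscopic density, which may be random, obeys the nonlinear Boltzmann equation with no source and no memory term. This holds as long as the upper bounds persist, in particular on Lanford's time interval for large data and for all times for a rare cloud. The scale of one diameter is sharp: blurring the initial positions once, over a length $\sigma$, makes every such bounded state obey the Boltzmann equation if and only if $\sigma$ is much larger than the diameter. As an application, we derive the Boltzmann equation for a gas prepared from any translation-invariant or periodic state obeying the upper bounds, with no decay of correlations assumed.
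\end{abstract}

\section{INTRODUCTION}

A kinetic equation predicts the one-particle distribution from its own initial value. The Liouville equation, from which it should follow, needs the whole $N$-particle distribution as its datum. A derivation must therefore explain why the correlations in that datum have no effect. It must also say for which data this is so, because reversing all velocities produces data for which it is false. There are three main approaches to this question.

The first works with the BBGKY chain. Bogoliubov \cite{Bog} closed the chain by postulating that particles about to collide were uncorrelated in the past. This principle of weakening of initial correlations is imposed as a boundary condition and is not derived.

The second uses projection operators \cite{NZ}. It gives generalized master equations in which the initial correlations form a source. Los \cite{Los15} transformed the linear and nonlinear versions of these equations into a homogeneous form. For a dilute gas, to first order in the density, the kernel then contains a factor $1+C_{12}(t)$, where $C_{12}$ is the normalized initial pair correlation propagated by the two-body dynamics. The Boltzmann equation results when $C_{12}$ is dropped. This step is supported in \cite{Los15} by a mixing argument and a short-range example, and the programme is continued in \cite{Los26}. The omitted terms are not estimated there, and the class of admissible correlations is not determined. Kinetic equations with prescribed initial correlation factors are also reviewed in \cite{GG}.

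The third approach is the rigorous Boltzmann--Grad limit. Lanford's theorem \cite{Lan,CIP,GSRT} has two hypotheses. One is a Gaussian upper bound on all distribution functions. The other is their locally uniform convergence to products, or to mixtures of products. Denlinger \cite{Den} and Bodineau, Gallagher, Saint-Raymond and Simonella \cite{BGSS} weakened the second hypothesis to a one-sided convergence, and \cite{BGSS} shows by examples that convergence almost everywhere is not enough. These works are the closest to ours. Recent progress has concerned other aspects. The limit now holds on the whole regular lifespan of the solution, for hard spheres \cite{DHM} and for short-range potentials \cite{DJW,OAI}, and for a short time with singular one-particle data \cite{Qi}. In all four papers the initial state is a product, apart from the exclusion of overlaps. To our knowledge, every derivation of the nonlinear equation from deterministic hard spheres assumes factorization, in some strong form, on the configurations that lead to collisions.

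Here we deduce this factorization from the upper bound. Let $\e$ be the diameter. Theorem \ref{T1} states that \emph{any} distribution functions obeying Lanford's bound factorize weakly on collision histories, once they are averaged over a length $\sigma\gg\e$. This is a form of Bogoliubov's principle that needs neither mixing nor decay of correlations. Theorem \ref{T2}, our main result, derives the Boltzmann equation for every such bounded state that is insensitive to displacements of size $\e$. The data need converge only weakly, which is automatic along a subsequence, and Lanford's data are a special case. Theorem \ref{T3} shows that the threshold $\sigma\gg\e$ is sharp. Theorem \ref{T4} treats arbitrary translation-invariant or periodic states. The improvement is in the class of initial states. For large data we do not reach the time interval obtained in \cite{DHM} for product states.

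The mechanism is a matter of counting. There are of order $N(\sigma/\e)^{d-1}$ pairs of trajectories that pass within a distance $\sigma$ of each other. The upper bound allows the initial state an amount of information of order $N$ only, which is too little to bias so many encounters.

The proof borrows several ideas. The passage from the scale $\e$ to a macroscopic scale in two stages follows the one-block and two-block scheme of \cite{GPV}. We use the dual form of the velocity averaging lemma \cite{GLPS}. Averaging is also behind the weak stability of the Boltzmann equation \cite{DL}, and Rezakhanlou \cite{Rez} used it to prove molecular chaos for spheres that collide at random. The count of disjoint occurrences in Sec.~4 is that of Erd\H{o}s and Tetali \cite{ET}. The loss of correlations under free motion alone was studied in \cite{DS}.

\section{INITIAL STATES OF A DILUTE GAS OF HARD SPHERES}

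We consider spheres of diameter $\e$ in $\R^d$, $d\ge2$, which move freely and collide elastically. We let $\e\to0$ with the typical particle number
\begin{equation}
\mu=\e^{1-d},
\end{equation}
so that the mean free path is of order one. A \emph{state} is the law of a finite random set $\cZ$ of points $z=(x,v)$. The number of points may be fixed or random. The distribution functions $F_n$ of the state are defined by
\begin{equation}\label{def}
\E\sum_{z_1,\dots,z_n\in\cZ\ \mathrm{distinct}}\phi(z_1,\dots,z_n)=\mu^n\int\phi\,F_n .
\end{equation}
We do not display their dependence on $\e$. Overlaps of spheres are allowed in auxiliary states, but not in states to which the dynamics is applied. The symbol $\wto$ means convergence against every integrable test function as $\e\to0$.

Our first assumption is Lanford's bound.

\medskip\noindent\textbf{(H1)} For all $n$, $F_n\le g^{\otimes n}$, where $g(x,v)=\rho(x)e^{-\beta|v|^2}$ and $\|\rho\|_1+\|\rho\|_\infty\le A$. The constants $A,\beta>0$ do not depend on $\e$, but $\rho$ may.

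\medskip\noindent This condition is inherited by any subset of $\cZ$, whatever rule selects it. It therefore allows very strong correlations. The second assumption only names the macroscopic state.

\medskip\noindent\textbf{(H2)} For all $n$, $F_n\wto\E f_0^{\otimes n}$, where $f_0$ is a possibly random density.

\medskip\noindent Let $\pi=\mu^{-1}\sum_{z\in\cZ}\delta_z$. For continuous $\phi$ with compact support, (H1) gives
\begin{equation}\label{mom}
\E\,\pi(\phi)^n=\int F_n\,\phi^{\otimes n}+O(\mu^{-1}).
\end{equation}
So (H2) says that $\pi$ converges in law to $f_0\,dz$ in the vague topology. Under (H1) this always happens along a subsequence. Indeed the laws of $\pi$ are tight, and letting $n\to\infty$ in the limit of (\ref{mom}) shows that any limit point has a density $0\le f_0\le Ae^{-\beta|v|^2}$ almost surely.

To state the last assumption, let $\gamma_\sigma$ be the centred Gaussian density on $\R^d$ with covariance $\sigma^2I$. Let $J_\sigma\cZ$ be obtained by adding independent displacements with this law to the positions. Its distribution functions are
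\begin{equation}
F_n^\sigma=\gamma_\sigma^{\otimes n}*F_n,
\end{equation}
and they satisfy (H1) with the same constants. We compare two states by the number of particles in which they must differ,
\begin{equation}
\bar d(\cZ,\cZ')=\inf\E\,|\cZ\,\triangle\,\cZ'| ,
\end{equation}
the infimum being over all couplings. This distance obeys the triangle inequality. It is not increased by $J_\sigma$, since common particles can be given the same displacement.

\medskip\noindent\textbf{(H3)} At least one of the following holds.

(a) $\bar d(\cZ,J_\e\cZ)=o(\mu)$.

(b) For each $n$, $F_n(Z+h)-F_n(Z)\to0$ uniformly over position shifts $|h|\le\e$ and over $Z$ in any compact set of configurations with distinct positions.

\medskip\noindent Neither condition compares the state with a product. Lanford's data satisfy (b). Secs.~6 and 7 give large classes that satisfy (a).

Our aim is to prove that $F_n(t)\wto\E f_t^{\otimes n}$, where $f_t$ solves
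\begin{equation}\label{B}
(\partial_t+v\cdot\nabla_x)f=\int\big(\omega\cdot(v_*-v)\big)_+\big[f(v')f(v_*')-f(v)f(v_*)\big]\,d\omega\,dv_*
\end{equation}
with datum $f_0$. Here $v'=v-(\omega\cdot(v-v_*))\omega$ and $v_*'=v+v_*-v'$.

\section{COLLISION HISTORIES AND THEIR OCCURRENCES}

The evolution depends on the $F_n$ only through their values on thin sets of configurations that lead to collisions. Weak convergence gives no direct information on these values. In this section we parametrize the thin sets and count how often the gas visits them.

A \emph{tree} is either a single leaf or a triple $\tau=(\tau',\tau'',\pm)$, in which two trees join at a node labelled $+$ (gain) or $-$ (loss). Its parameters $q$ are a velocity $v_i$ for each leaf, and a time $s\ge0$ and a unit vector $\omega$ for each node. We define recursively an outgoing velocity $u(q)$, a measure $m(dq)$, and the initial configuration $Z^\e_\tau(x,q)$ that produces the outgoing line $t\mapsto x+tu(q)$.

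For a leaf, $q=u=v$, $m(dq)=dv$ and $Z^\e=(x,v)$. Otherwise write $q=(q',q'',s,\omega)$, $u'=u(q')$, $u''=u(q'')$, and put
\begin{align}
u&=u'\ \ (\text{sign }-),\qquad u=u'-\big(\omega\cdot(u'-u'')\big)\omega\ \ (\text{sign }+),\nonumber\\
x'&=x+s(u-u'),\qquad x''=x'+s(u'-u'')+\e\omega,\nonumber\\
Z^\e_\tau(x,q)&=\big(Z^\e_{\tau'}(x',q'),\,Z^\e_{\tau''}(x'',q'')\big),\nonumber\\
m(dq)&=\omega\cdot(u'-u'')\;ds\,d\omega\,m(dq')\,m(dq'').\label{tree}
\end{align}
Only parameters with $\omega\cdot(u'-u'')>0$ at every node are admitted. Thus the lines of $\tau'$ and $\tau''$ come into contact at time $s$. For now no order is imposed on the node times.

Three facts follow by induction.

First, leaf $i$ has the form $(x+y_i^\e(q),v_i)$, and $y_i^\e\to y_i^0$ as $\e\to0$.

Second, for fixed unit vectors $u$ is a linear function of the leaf velocities, and its matrix has orthonormal rows. Hence the image under $u$ of the restriction of $m$ to a bounded set has a bounded density with bounded support.

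Third, the map $(s,\omega)\mapsto s(u'-u'')+\e\omega$ is injective, with Jacobian $\mu^{-1}\omega\cdot(u'-u'')$. Hence, if $\tau$ has $n$ leaves, $Z_\tau^\e$ is injective and carries $\mu^{1-n}dx\,m(dq)$ to Lebesgue measure on its image.

A \emph{forest} $\cF$ is a list of $k$ trees with $n$ leaves in total. Its parameters are $p=(x_j,q_j)_{j\le k}$, with measure $dp=\prod_jdx_j\,m(dq_j)$, and $Z^\e(p)$ lists all the leaves. An \emph{occurrence} of $\cF$ in $\cZ$ is a parameter $a$ such that $Z^\e(a)$ is a tuple of distinct particles of $\cZ$. By (\ref{def}) and the third fact,
\begin{equation}\label{occ}
\E\sum_a w(a)=\mu^k\int w(p)\,F_n(Z^\e(p))\,dp .
\end{equation}

Fix $R$. In the counts below we consider only parameters whose leaf speeds and node times are at most $R$. From now on $C$ may depend on $d,A,\beta,R$, the forest and the test functions, but not on $\e$ or on any smoothing length. Put $\bar g(p)=g^{\otimes n}(Z^\e(p))$. The first fact gives $\bar g\le C$ and $\int\bar g\,dp\le C$.

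We need to know how often occurrences share particles. Take one tree and pin a nonempty set of its leaves at arbitrary points. We claim that the values of the remaining $l$ leaves that complete the tree have Lebesgue measure at most $C\mu^{-l}$. This is trivial for a leaf. If both $\tau'$ and $\tau''$ contain pinned leaves, we ignore the top node and use induction. If only $\tau'$ does, we fix its leaves. Then $x''$ is confined by (\ref{tree}) to a tube of volume at most $C/\mu$. By the third fact the $n''$ leaves of $\tau''$ range over a set of measure at most $C\mu^{-n''}$, and induction applied to $\tau'$ gives the claim. The remaining case is symmetric.

Let $\deg a$ be the number of occurrences that share a particle with $a$, including $a$. Under (H1), every $W\ge0$ satisfies
\begin{equation}\label{deg}
\E\sum_aW(a)\deg a\le C\mu^{2k-1}\int W\bar g\,dp .
\end{equation}
To see this, specify which leaves of the second occurrence coincide with which leaves of $a$. There are finitely many choices. Apply (H1) to the union of the two tuples, and integrate the new particles with weight $\mu g$. A tree with a pinned leaf contributes at most $C$, and a tree without one contributes at most $C\mu$. At least one tree has a pinned leaf, which gives (\ref{deg}).

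We shall use two consequences. Separating disjoint pairs of occurrences from the others gives
\begin{equation}\label{second}
\E\Big(\mu^{-k}\sum_aW(a)\Big)^2\le\Big(\int W\bar g\,dp\Big)^2+\frac C\mu\,\sup W\int W\bar g\,dp .
\end{equation}
Next, let $S$ be any random subset of $\cZ$, and let $D(z)$ count the occurrences containing $z$. The number of occurrences meeting $S$ is at most $|S|^{1/2}(\sum_zD(z)^2)^{1/2}$, and $\sum_zD(z)^2\le n\sum_a\deg a$. Hence
\begin{equation}\label{small}
\mu^{-k}\,\E\,\#\{a:\ a\text{ meets }S\}\le C\big(\E|S|/\mu\big)^{1/2}.
\end{equation}
Estimate (\ref{small}) says that a small fraction of the particles, however chosen, takes part in only a small fraction of the histories.

\section{WEAKENING OF ARBITRARY INITIAL CORRELATIONS}

In this section we assume only (H1) and (H2). For a bounded random density $f$, put
\begin{equation}
\Phi_\cF[f](p)=\E\prod_{i=1}^nf\big(Z^0_i(p)\big).
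\end{equation}
This is defined for almost every $p$, because each single leaf has an absolutely continuous distribution under $dp$. We shall show that, if $\sigma\to0$ and $\sigma/\e\to\infty$, then for every forest
\begin{equation}\label{weak}
F_n^\sigma\circ Z^\e\wto\Phi_\cF[f_0].
\end{equation}

We argue by induction on the number of nodes. For a forest without nodes, (\ref{weak}) follows from (H2), because $\gamma_\sigma^{\otimes n}*w\to w$ in $L^1$. Now let $\cF=(\tau,\cF_*)$ with $\tau=(\tau',\tau'',\pm)$. The forest $\cF'=(\tau',\tau'',\cF_*)$ has one node fewer. Write
\[
G^\e=F_n^\sigma\circ Z^\e_{\cF'},\qquad G=\Phi_{\cF'}[f_0].
\]
These are bounded functions of $(x',q',x'',q'',p_*)$, and $G^\e\wto G$ by the induction hypothesis. We must show that this convergence survives restriction to $x''=x'+s(u'-u'')+\e\omega$.

\medskip\noindent\emph{Reduction to two smoothing lengths.} The function $F_n^\sigma$ is Lipschitz in the positions with constant $C/\sigma$, so $G^\e$ is Lipschitz in $x''$ with the same kind of constant. We may therefore drop the term $\e\omega$, at a cost $C\e/\sigma$. We then use $x'$ in place of $x$ as a variable, absorb $\omega\cdot(u'-u'')$ into the test function, and integrate out $\omega$. This leaves an integrable test function $w(x',q',q'',s,p_*)$. For $r>0$ define
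\begin{equation}
I^\e_r=\int w\;\gamma_r(y)\,G^\e\big(x',q',x'+s(u'-u'')+y,q'',p_*\big),
\end{equation}
where the integral is with respect to $dy\,dx'\,m(dq')\,m(dq'')\,ds\,dp_*$. Define $I_r$ in the same way with $G$. For $r=0$ we set $y=0$. We have to prove that $I_0^\e\to I_0$.

Let $\ell=\sqrt{\e\sigma}$, so that $\e\ll\ell\ll\sigma$, and let $\eta>0$ be independent of $\e$. The Lipschitz bound gives $|I_0^\e-I_\ell^\e|\le C\ell/\sigma\to0$. The induction hypothesis gives $I_\eta^\e\to I_\eta$. Also $I_\eta\to I_0$ as $\eta\to0$. Indeed $G$ is the expectation of a product in which only one bounded factor depends on $x''$, and translations act continuously on that factor in $L^1_{\rm loc}$. It remains to prove
\begin{equation}\label{two}
\lim_{\eta\to0}\ \limsup_{\e\to0}\ |I_\ell^\e-I_\eta^\e|=0 .
\end{equation}

All these functionals are bounded by $C\|w\|_1$, and the set $\{u'=u''\}$ is null. So it is enough to take
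\[
w=w'(x',q')\,w''(q'')\,\chi(s)\,w_*(p_*),
\]
with bounded, compactly supported factors, and with $|u'-u''|\ge c>0$ on the support. We choose $R$ large enough for these supports.

We now return to particles. Let $\cY=J_\sigma\cZ$, and let $g$ denote its bound in (H1). Colour the particles of $\cY$ red, blue or green, independently and with equal probabilities. Let $a$ run over the all-red occurrences of $\tau'$ with $w'(a)\ne0$. Let $b$ run over the all-blue occurrences of $\tau''$, and $b_*$ over the all-green occurrences of $\cF_*$. Write $(x_a,u_a)$ and $(x_b,u_b)$ for the outgoing lines, and put
\begin{align}
\varrho_s&=\frac1\mu\sum_bw''(q_b)\,\delta_{x_b+su_b},\qquad Y=\mu^{1-k}\sum_{b_*}w_*(b_*),\nonumber\\
\Lambda_r(x,u)&=\int\chi(s)\,(\gamma_r*\varrho_s)(x+su)\,ds,\qquad\Delta=\Lambda_\ell-\Lambda_\eta .
\end{align}
If $\cF_*$ is empty, $Y=1$. The function $\Lambda_r$ is a smoothed frequency of encounters of the line $(x,u)$ with the blue histories. An occurrence of $\cF'$ receives the required colours with probability $3^{-n}$. So (\ref{occ}) gives
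\begin{equation}\label{col}
I_\ell^\e-I_\eta^\e=3^n\,\E\Big[Y\,\frac1\mu\sum_aw'(a)\,\Delta(x_a,u_a)\Big].
\end{equation}
We show first that $\Delta$ is small on most lines, and then that the red histories cannot concentrate on the exceptional lines.

\medskip\noindent\emph{Most lines do not distinguish $\ell$ from $\eta$.} The Fourier transform of $\Delta$ in $x$ is
\[
\hat\Delta(\xi,u)=(\hat\gamma_\ell-\hat\gamma_\eta)(\xi)\int\chi(s)\,e^{is\xi\cdot u}\hat\varrho_s(\xi)\,ds .
\]
Let $\|\Delta\|$ be the $L^2$ norm on $\R^d\times\{|u|\le R\sqrt n\}$. We apply Plancherel's theorem in $x$, and again in the component of $u$ along $\xi$. The other components of $u$ range over a bounded set. This gives
\begin{equation}\label{av}
\|\Delta\|^2\le C\int_0^Rds\int\frac{(\hat\gamma_\ell-\hat\gamma_\eta)^2}{|\xi|}\,|\hat\varrho_s(\xi)|^2\,d\xi .
\end{equation}
For $\ell\le\eta$ the multiplier satisfies
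\begin{equation}\label{mult}
\frac{(\hat\gamma_\ell-\hat\gamma_\eta)^2}{|\xi|}\le4\int_{\ell/2}^\eta e^{-r^2|\xi|^2/2}\,dr=4\hat h(\xi),\qquad h=\int_{\ell/2}^\eta\gamma_r\,dr .
\end{equation}
Indeed, if $\eta|\xi|\le1$, the left side is at most $\eta$ and the integral is at least $\frac12\eta e^{-1/2}$. If $\eta|\xi|>1$, the left side is at most $|\xi|^{-1}e^{-\ell^2|\xi|^2}$. In that case the interval $\ell/2\le r\le\ell/2+1/(2|\xi|)$ alone contributes at least $(2|\xi|)^{-1}e^{-(1+\ell^2|\xi|^2)/4}$ to the integral.

The kernel $h$ is nonnegative, with $\|h\|_1\le\eta$ and $\|h\|_\infty\le C\ell^{1-d}$. By (\ref{av}) and (\ref{mult}),
\[
\|\Delta\|^2\le\frac C{\mu^2}\int_0^Rds\sum_{b,\tilde b}h\big(x_b+su_b-x_{\tilde b}-su_{\tilde b}\big).
\]
For disjoint $b,\tilde b$ we use (H1) and integrate first over $x_b$. Their contribution to the mean is at most $C\|h\|_1$. By (\ref{deg}), the other pairs contribute at most $C\mu^{-1}\|h\|_\infty$. Therefore
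\begin{equation}\label{L2}
\E\|\Delta\|^2\le C\big[\eta+(\e/\ell)^{d-1}\big].
\end{equation}
This is where the threshold $\ell\gg\e$ arises.

\medskip\noindent\emph{The gas cannot select the exceptional lines.} Fix $\delta>0$ and let
\[
U=\{(x',q'):\ w'(x',q')\ne0,\ |\Delta(x',u(q'))|>\delta\}.
\]
This set is a function $U(B)$ of the set $B$ of blue particles alone. Let $|U|$ be its measure with respect to $dx'\,m(dq')$. The second fact of Sec.~3 gives $|U|\le C\delta^{-2}\|\Delta\|^2$. By (\ref{L2}), for every $\lambda>0$,
\begin{equation}\label{U}
\lim_{\eta\to0}\limsup_{\e\to0}\ \mathbb P(|U|>\lambda)=0 .
\end{equation}

Let $M$ be the largest number of pairwise disjoint red occurrences in $U$. Fix $\theta>0$ and put $j=\lceil\theta\mu\rceil$. Suppose that $M\ge j$ and $|U|\le\lambda$. Then there is a subset $B\subset\cY$ with $|U(B)|\le\lambda$, together with $j$ occurrences in $U(B)$ that are disjoint from each other and from $B$. We bound the probability of this by the expected number of such choices. Applying (H1) to all the particles involved, and summing over the size $i$ of $B$, we get
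\begin{equation}\label{count}
\mathbb P(M\ge j,\ |U|\le\lambda)\le\sum_{i\ge0}\frac{(\mu\|g\|_1)^i}{i!}\,\frac{(C\lambda\mu)^j}{j!}\le e^{C\mu}\Big(\frac{eC\lambda}\theta\Big)^j .
\end{equation}
If $\lambda$ is small enough, depending on $\theta$, the right side is at most $e^{-\mu}$. Note that (H1) is used here for a number of particles of order $\mu$.

Let $S$ be the set of particles in a largest disjoint family. Every red occurrence in $U$ meets $S$. Since $\E|\cY|^2\le C\mu^2$, we have
\[
\E|S|\le nj+C\mu\,\mathbb P(M\ge j)^{1/2}.
\]
We combine this with (\ref{small}), (\ref{U}) and (\ref{count}), and then let $\theta\to0$. The result is
\begin{equation}\label{few}
\lim_{\eta\to0}\limsup_{\e\to0}\ \frac1\mu\,\E\,\#\{a\in U\}=0 .
\end{equation}

\medskip\noindent\emph{Completion of the induction.} We also need, for $\e\le\ell\le\eta$, the bound
\begin{equation}\label{UI}
\E\Big[Y^2\,\frac1\mu\sum_a\big(1+\Delta(x_a,u_a)^2\big)\Big]\le C .
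\end{equation}
To prove it, use $\Delta^2\le2\Lambda_\ell^2+2\Lambda_\eta^2$ and replace all test functions by their moduli. The expression becomes a sum of nonnegative terms over tuples of particles. By (H1), its mean is at most the corresponding mean for a Poisson gas of intensity $\mu g$. In that gas the three colour classes are independent, and $\E Y^2\le C$ by (\ref{second}). For a fixed line $(x_a,u_a)$ and $r\in\{\ell,\eta\}$ we have $\Lambda_r=\mu^{-1}\sum_bW(b)$, where
\[
W(b)=|w''(q_b)|\int|\chi(s)|\,\gamma_r\big(x_b-x_a+s(u_b-u_a)\big)\,ds .
\]
Integration over $x_b$ gives $\int W\bar g\,dp\le C$. The condition $|u_b-u_a|\ge c$ gives $\sup W\le Cr^{1-d}\le C\mu$. So (\ref{second}) yields $\E\Lambda_r^2\le C$ uniformly in the line, and (\ref{UI}) follows.

Finally, split the sum in (\ref{col}) according to whether $a\in U$. The Cauchy--Schwarz inequality and (\ref{UI}) give
\[
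|I_\ell^\e-I_\eta^\e|\le C\delta+C\Big(\frac1\mu\,\E\,\#\{a\in U\}\Big)^{1/2}.
\]
By (\ref{few}), and since $\delta$ is arbitrary, (\ref{two}) holds. This completes the induction and proves the central result of this section.

\begin{theorem}\label{T1}
Assume (H1) and (H2). If $\sigma\to0$ and $\sigma/\e\to\infty$, then $F_n^\sigma\circ Z^\e\wto\Phi_\cF[f_0]$ for every forest $\cF$.
\end{theorem}

The length $\sigma$ may be far smaller than the distance $\mu^{-1/d}$ between neighbouring particles. The smoothed state may therefore remain strongly correlated. Theorem \ref{T1} says that collisions do not detect these correlations.

\section{CONNECTION TO THE BOLTZMANN EQUATION}

We first recall three standard facts from the proof of Lanford's theorem \cite{Lan,CIP,GSRT}. For the validity of the series with merely measurable data, and with a random particle number, see \cite{Sim,Spo}.

\medskip\noindent\textbf{(L1)} Suppose that at time $t_0$, for all $n$,
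\begin{equation}\label{apriori}
F_n\le A_1^n\exp\Big(-\beta_1\sum_{i\le n}|v_i|^2\Big).
\end{equation}
There is $T_0=T_0(d,A_1,\beta_1)>0$ such that, for $0\le t\le T_0$ and almost every $Z_n$ without overlaps,
\begin{equation}\label{series}
F_n(t_0+t,Z_n)=\sum_{r\ge0}\ \sum_{j_1,\dots,j_r}\int\prod_{i=1}^r\big[\omega_i\cdot(v_{n+i}-v_{j_i})\,dt_i\,d\omega_i\,dv_{n+i}\big]\,F_{n+r}(t_0,\zeta^\e).
\end{equation}
Here $t>t_1>\dots>t_r>0$ and $1\le j_i<n+i$. The point $\zeta^\e$ is obtained by running the hard-sphere dynamics backward from $Z_n$. At time $t_0+t_i$ a sphere with velocity $v_{n+i}$ is adjoined at $x_{j_i}+\e\omega_i$, and $v_{j_i}$ is the velocity of sphere $j_i$ at that moment. Histories that create an overlap are omitted. If $F_{n+r}$ is replaced by its bound and each factor by its modulus, the term of order $r$ is at most $(CA_1)^n2^{-r}\exp(-\frac12\beta_1\sum_{i\le n}|v_i|^2)$, uniformly in $\e$.

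\medskip\noindent\textbf{(L2)} If $0\le f_{t_0}\le A_1e^{-\beta_1|v|^2}$, then (\ref{B}) has a unique Gaussian-bounded mild solution on $[t_0,t_0+T_0]$, and it is nonnegative. The products $f^{\otimes n}$ are given by the series (\ref{series}) with $\e=0$ and free motion between adjunctions.

\medskip\noindent Let $D_\cF$ be the set of parameters of a forest whose node times are positive and increase from the leaves toward the roots. Such a parameter describes a backward history in which each branch moves freely between its nodes.

\medskip\noindent\textbf{(L3)} For almost every $p\in D_\cF$, the branches of this history at $\e=0$ meet only at its nodes. In particular the leaves have distinct positions. For all small $\e$ the history has no recollisions and no overlaps.

\medskip
We now remove the smoothing from Theorem \ref{T1}. We claim that (H1)--(H3) imply
\begin{equation}\label{chaos}
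F_n\circ Z^\e\wto\Phi_\cF[f_0]\quad\text{on }D_\cF,\ \text{for every forest }\cF .
\end{equation}
Fix a bounded test function $w$ with compact support in $D_\cF$, and a positive integer $K$. We show that
\begin{equation}\label{remove}
\int w\,\big(F_n-F_n^{\sqrt K\e}\big)\circ Z^\e\,dp\to0 .
\end{equation}

In case (H3a) we use $J_{\sqrt K\e}=J_\e^K$. The properties of $\bar d$ give
\[
\bar d(\cZ,J_{\sqrt K\e}\cZ)\le K\,\bar d(\cZ,J_\e\cZ)=o(\mu).
\]
Take a coupling of the two states in which they differ by $o(\mu)$ particles on average, and express (\ref{remove}) by (\ref{occ}). Occurrences made of common particles cancel. The others are negligible by (\ref{small}), applied to each state.

In case (H3b), iteration of the hypothesis and boundedness of $F_n$ show that $F_n-F_n^{\sqrt K\e}\to0$ locally uniformly on configurations with distinct positions. Then (\ref{remove}) follows from (L3) and dominated convergence.

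Since (\ref{remove}) holds for each fixed $K$, it holds for some $K=K(\e)\to\infty$ with $\sqrt K\e\to0$. Theorem \ref{T1} now gives (\ref{chaos}).

Next we show that (\ref{chaos}) propagates in time. Suppose that it holds for the state at time $t_0$, with $f_{t_0}$ in place of $f_0$, and that (\ref{apriori}) holds at that time. The moment argument after (\ref{mom}) gives $f_{t_0}\le A_1e^{-\beta_1|v|^2}$ almost surely, so (L2) applies. Let $t\le T_0$, and let $\cF$ and $w$ be as above. We insert (\ref{series}) into
\[
\int w(p)\,F_n\big(t_0+t,Z^\e_\cF(p)\big)\,dp .
\]
This is legitimate because preimages of null sets under $Z^\e_\cF$ are null. Parameters for which $Z^\e_\cF(p)$ has an overlap contribute $o(1)$, by (L3). The series converges uniformly in $\e$, so we may treat each term separately. We also fix the signs of the factors $\omega_i\cdot(v_{n+i}-v_{j_i})$.

A history without recollisions grafts a tree onto each leaf of $\cF$. Positive factors give gain nodes, and negative factors give loss nodes. The result is a forest $\cG$ with a parameter $\tilde p\in D_\cG$, in which the old node times are increased by $t$. Its endpoint is $\zeta^\e=Z^\e_\cG(\tilde p)$. The correspondence between parameters does not depend on $\e$. Scattering preserves $dv\,dv_*$ and $|\omega\cdot(v_*-v)|$, so the measure of integration becomes $\pm d\tilde p$ on a subset of $D_\cG$.

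By (L3) for $\cG$, almost every history is free of recollisions once $\e$ is small. By (\ref{apriori}) and conservation of energy, the integrands are dominated by a Gaussian times a polynomial in the velocities. We may therefore replace $\zeta^\e$ by $Z^\e_\cG(\tilde p)$, truncate the velocities, and apply (\ref{chaos}) for $\cG$ at time $t_0$. Each term converges to the expectation of the corresponding term in (L2). Summing these limits gives $\int w\,\Phi_\cF[f_{t_0+t}]\,dp$.

Thus (\ref{chaos}) holds at time $t_0+t$. The step can be repeated as long as (\ref{apriori}) is available. Forests without nodes give the convergence of the distribution functions, and (\ref{mom}) gives that of the empirical measure.

There are two cases in which (\ref{apriori}) is known to persist. By (L1), it follows from (H1) up to the time $T_0(d,A,\beta)$. It also holds for all times if
\begin{equation}\label{cloud}
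\rho(x)\le A_0e^{-\alpha|x|^2},\qquad A_0\ \text{small enough in terms of }d,\alpha,\beta .
\end{equation}
This is the estimate of Illner and Pulvirenti \cite{IP,CIP}. It uses only the upper bound on the data. The sum $\sum|x_i-tv_i|^2$ does not decrease along the backward flow, so each velocity integration in (\ref{series}) gains the integrable factor $(1+t_i)^{-d}$.

We have proved the main result of the paper.

\begin{theorem}\label{T2}
Let the initial states have no overlaps and satisfy (H1), (H2) and (H3). Suppose that (\ref{apriori}) holds on $[0,T]$, with constants independent of $\e$. This is automatic for $T=T_0(d,A,\beta)$, and for every $T$ under (\ref{cloud}). Then the Boltzmann equation (\ref{B}) with datum $f_0$ has almost surely a Gaussian-bounded mild solution on $[0,T]$, and for all $n$ and $t\le T$
\begin{equation}
F_n(t)\wto\E f_t^{\otimes n}.
\end{equation}
For continuous $\phi$ with compact support, $\pi_t(\phi)$ converges in law to $\int f_t\phi$. If $f_0$ is not random, it converges in probability.
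\end{theorem}

Molecular chaos is here a conclusion. For nonrandom $f_0$, (\ref{chaos}) with the two-leaf tree says that the pair correlation tends weakly to zero on pairs that are going to collide, at every $t\le T$. This is the statement needed to drop $C_{12}$ in \cite{Los15}. The longer forests control the correlations of all higher orders. For random $f_0$, each realization follows its own Boltzmann equation, and the initial correlations survive only through the law of $f_0$.

\section{A GAS WITH ARBITRARY INITIAL CORRELATIONS KNOWN TO A FINITE PRECISION}

We now show that (H3) is produced by a single, very small blurring of the initial state, and we determine how small the blurring may be.

First consider overlaps. Under (H1), the mean number of spheres that overlap another is at most $C\mu^2\e^d=C\e\mu$. Deleting them preserves (H1) and (H2). It also preserves (H3a), because it changes $\bar d(\cZ,J_\e\cZ)$ by at most $C\e\mu$. We always delete them before starting the dynamics.

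Let $\cY$ be any family of states satisfying (H1) and (H2), and let $\kappa$ be a probability density supported in the unit ball. Displace each particle once by $\sigma\xi$, where $\sigma\to0$ and the vectors $\xi$ are independent with density $\kappa$. The new state $\cZ$ satisfies (H1) and (H2) with the same $f_0$. Conditionally on $\cY$ we can couple the particles of $\cZ$ and $J_\e\cZ$ one by one. This gives
\begin{equation}\label{blur}
\bar d(\cZ,J_\e\cZ)\le\E|\cY|\ \|\kappa-\gamma_{\e/\sigma}*\kappa\|_1 .
\end{equation}
The right side is $o(\mu)$ when $\sigma/\e\to\infty$, so Theorem \ref{T2} applies.

Suppose instead that $\sigma\le K\e$ along a sequence. We construct a state for which the conclusion fails, in the spirit of the examples in \cite{BGSS}. Start with a Poisson gas of intensity $\mu g_0$, where $g_0$ is the indicator of $\{|x|\le1,\ |v|\le1\}$. Delete every particle whose free trajectory comes within $(2K+2)\e$ of another one at some time $t\ge0$. The remaining state $\cY$ satisfies (H1).

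Its distribution functions are explicit. Let $\mathcal T(z)$ be the set of points that would cause the deletion of $z$. For almost every tuple and all small $\e$,
\[
F_n=g_0^{\otimes n}\exp\Big(-\mu\int_{\mathcal T(z_1)\cup\dots\cup\mathcal T(z_n)}g_0\Big).
\]
At fixed $v_*$, the set $\mathcal T(z)$ is a tube of radius $(2K+2)\e$ about a half-line. So $\mu\int_{\mathcal T(z)}g_0$ converges to a bounded function $\nu(z)$. For almost every $v_*$, two such tubes intersect in a volume $O(\e^d)$, which is negligible by dominated convergence. Hence $F_n\to f_0^{\otimes n}$ almost everywhere, where $f_0=g_0e^{-\nu}\ge cg_0$ for some $c>0$.

After displacements of length at most $K\e$, no two spheres of this gas ever collide. All speeds therefore remain at most $1$. The Boltzmann solution behaves differently. Its loss frequency is at most $C(1+|v|)$. So for small $t$ it is bounded below by a positive constant on $\{|x|\le\frac12,\ |v|\le1\}$. The gain term is then positive for $|x|\le\frac12$ and $1<|v|<\sqrt2$, and $\int_{|v|>1}f_t>0$ for small $t>0$. We have obtained a sharp criterion.

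\begin{theorem}\label{T3}
Let $\sigma=\sigma(\e)\to0$. The conclusion of Theorem \ref{T2} holds for every family of states satisfying (H1) and (H2), after one displacement of the particles by $\sigma\xi$ and deletion of overlaps, if and only if $\sigma/\e\to\infty$.
\end{theorem}

In particular (H3) cannot be omitted from Theorem \ref{T2}.

No actual blurring is needed if the state already carries little information on fine scales. Divide space into cubes of side $\sigma$. Let $[\cZ]_\sigma$ be obtained by resampling each position uniformly in its cube, keeping the velocities. Let $H_\sigma$ be the relative entropy of the law of $\cZ$ with respect to that of $[\cZ]_\sigma$.

We use Marton's inequality \cite{Mar}. A law on $N$ coordinates with relative entropy $H$ with respect to a product law can be coupled to it so that on average at most $\sqrt{NH/2}$ coordinates differ. Label the particles at random, and condition on their number, cubes and velocities. These data have the same law in the two states, and conditionally on them $[\cZ]_\sigma$ is a product. The chain rule for entropy and the Cauchy--Schwarz inequality give
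\[
\bar d(\cZ,[\cZ]_\sigma)\le\big(2H_\sigma\,\E|\cZ|\big)^{1/2}.
\]
As in (\ref{blur}), $\bar d([\cZ]_\sigma,J_\e[\cZ]_\sigma)\le C\mu\e/\sigma$. Therefore, under (H1),
\begin{equation}\label{ent}
\frac1\mu\,\bar d(\cZ,J_\e\cZ)\le C\Big(\sqrt{H_\sigma/\mu}+\frac\e\sigma\Big).
\end{equation}
So (H3a) holds as soon as $H_\sigma=o(\mu)$ for some $\sigma\gg\e$. The total entropy relative to a product state may still be of order $\mu$.

\section{A GAS PREPARED FROM A TRANSLATION-INVARIANT OR PERIODIC STATE}

As an application we consider correlations that are fixed on the scale of the interparticle distance. Let $\Pi$ be a point process on $\R^d\times\R^d$, independent of $\e$, whose law is invariant under integer translations of the positions. Suppose that its correlation densities are bounded by
\begin{equation}\label{Pi}
\prod_{i=1}^nAe^{-\beta|v_i|^2},\qquad n\ge1 .
\end{equation}
Examples are Gibbs states of nonnegative potentials at any activity, and lattices whose sites are independently displaced with a bounded, compactly supported density. In both cases the velocities may be independent and Maxwellian. Any subset of such a process is again an example, if it is selected by a translation-covariant rule. The rule may examine all positions and velocities, so both may be correlated at all distances.

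Put $L=\mu^{1/d}$. Keep the particles with $x\in[0,L)^d$ and rescale the positions by $1/L$. To create a macroscopic profile, retain each particle independently with probability $\vartheta(x,v)$, where $\vartheta$ is continuous. Then delete overlaps.

Condition (H1) follows from (\ref{Pi}). The ergodic theorem gives (H2) with
\begin{equation}\label{f0}
f_0(x,v)=\mathbf 1_{[0,1]^d}(x)\,\vartheta(x,v)\,\bar f(v).
\end{equation}
Here $\bar f$ is the spatially averaged velocity density of $\Pi$, which may be random if $\Pi$ is not ergodic.

It remains to check (H3a). Let $P$ be the Poisson process of intensity $Ae^{-\beta|v|^2}$. For an integer $l$, let $h_l$ be the relative entropy of $\Pi$ with respect to $P$ in the box $[0,l)^d$. By (\ref{Pi}), the density of $\Pi$ with respect to $P$ in this box is at most $e^{Cl^d}$. Hence $h_*=\sup_lh_l/l^d$ is finite.

For $r=2^{-j}$, let $h_l^r$ be the same entropy for $[\Pi]_r$. The density of $[\Pi]_r$ is the conditional expectation of that of $\Pi$, given the cubes and velocities. So the entropy of $\Pi$ relative to $[\Pi]_r$ in the box is $h_l-h_l^r$. By martingale convergence, $h_l^r\to h_l$ as $r\to0$. Since $P$ is independent on disjoint boxes, entropy is superadditive, and $h^r_{l'}\ge\lfloor l'/l\rfloor^dh_l^r$. It follows that
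\begin{equation}\label{spec}
\limsup_{l'\to\infty}\frac{h_{l'}-h^r_{l'}}{(l')^d}\le h_*-\frac{h_l^r}{l^d}.
\end{equation}
The right side can be made arbitrarily small by choosing first $l$ and then $r$.

We apply (\ref{ent}) in the box of side $l'=\lfloor L\rfloor$, before the thinning. The particles outside this box number $o(\mu)$ on average. After rescaling, the cubes have side $\sigma=r/L$, so $\e/\sigma=\e^{1/d}/r\to0$. Thus (\ref{spec}) gives (H3a) for the state before thinning.

Thinning does not increase $\bar d$. Exchanging the order of thinning and $J_\e$ changes on average at most
\[
\mu\int g(x,v)\,\gamma_\e(y)\,|\vartheta(x+y,v)-\vartheta(x,v)|\,dy\,dx\,dv=o(\mu)
\]
particles. So (H3a) also holds after thinning, and we obtain the following result.

\begin{theorem}\label{T4}
For every process $\Pi$ that is invariant under integer translations and satisfies (\ref{Pi}), the gas prepared above obeys the conclusion of Theorem \ref{T2} with the datum (\ref{f0}). This holds on Lanford's time interval, and for all times if $A$ is small enough.
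\end{theorem}

No ergodicity, clustering or added noise is assumed. The distribution functions of these states need not converge pointwise. For a periodic state, even $F_1$ may oscillate with an amplitude of order one.

\section{CONCLUSION}

Homogeneous master equations were introduced in order to obtain closed kinetic equations without assuming that initial correlations are absent. For hard spheres in the Boltzmann--Grad limit we have obtained such an equation rigorously, with correlations of all orders taken into account. It is the Boltzmann equation itself.

The factorization needed in its derivation follows from the upper bounds and from insensitivity of the initial state to displacements by one diameter. Correlations on larger scales leave no trace beyond the law of the macroscopic density, whether or not they decay with distance. Correlations on the scale of the diameter can suppress collisions altogether. Theorem \ref{T3} places the boundary between these two situations exactly at $\sigma\sim\e$.

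The result has three limitations. It concerns hard spheres, while \cite{Los15} considers repulsive potentials. The convergence is weak, and we have given no rate. Finally, for large data and times beyond Lanford's interval, Theorem \ref{T2} is conditional on the bound (\ref{apriori}). We have not shown that strongly correlated states follow the Boltzmann equation on its whole regular lifespan.

\end{document}
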